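# Supercongruences for sums of powers of generalized central trinomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$, and put $S(n)=\sum_{k<n}T_k(b,c)^r/m^k$. Z.-W. Sun expressed $S(p)$ modulo $p$ as a Legendre symbol for $r=1$, and for $r=2$ with special $m$. We treat every exponent $r$, every $m$ and every length $n$. For each prime $p>r+2$ not dividing $bcm(b^2-4c)$, we give an explicit monic polynomial $\sum c_jX^j\in\mathbb Z[X]$, of degree at most $(r+1)^2/4$, such that
$$\sum_j c_jS(p^jn)\equiv0\pmod{(pn)^{\lceil r/2\rceil}\mathbb Z_p}\qquad(n=1,2,3,\dots).$$
Explicit further factors raise the modulus to any power of $pn$. For given $r,b,c,p$, each of these exponents is best possible for all but finitely many $m$. We also show that a two-term congruence with a Legendre symbol occurs only in Sun's cases.

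## 1. Introduction

For $b,c\in\mathbb Z$ the generalized central trinomial coefficients are
$$T_k=T_k(b,c)=[x^k](x^2+bx+c)^k\qquad(k=0,1,2,\dots).$$
They include the central trinomial coefficients $T_k(1,1)$ and the central Delannoy numbers $D_k=T_k(3,2)$. With $d=b^2-4c$, $Q(X)=1-2bX+dX^2$ and $T_{-1}=0$, one has
$$\sum_{k\ge0}T_kX^k=Q(X)^{-1/2},\qquad (k+1)T_{k+1}=(2k+1)bT_k-dkT_{k-1}.\tag{1.1}$$
For integers $r\ge1$ and $m\ne0$ we study
$$S(n)=\sum_{k=0}^{n-1}\frac{T_k(b,c)^r}{m^k}.$$
Congruences are taken in $\mathbb Z_p$, so the modulus $n$ stands for $p^{\nu_p(n)}$.

Sun [Su, Theorem 1.2] proved that, for an odd prime $p\nmid m$,
$$S(p)\equiv\begin{cases}\left(\frac{(m-b)^2-4c}p\right)&\text{if } r=1,\\[2pt] \left(\frac{cd}p\right)&\text{if } r=2,\ m=d,\\[2pt] \left(\frac{-c}p\right)&\text{if } r=2,\ c=c_0^2,\ m=(b-2c_0)^2\end{cases}\pmod p.\tag{1.2}$$
He also showed [Su, Theorem 1.8] that $n^2$ divides $\sum_{k<n}(2k+1)T_k^2d^{n-1-k}$. For $r=2$, Chen and Wang [CW] found $S(p)$ modulo $p^2$ when $m=-d$ or $(m-d)^2=16cm$. Weighted sums of squares and fourth powers of length $p$ are studied in [CS] and [OB].

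For longer sums the closest result is the Dwork congruence of Mellit and Vlasenko [MV] and of Beukers and Vlasenko [BV], which goes back to [D1]. It applies because $T_k^r$ is the constant term of $\prod_{i=1}^r(x_i+b+c/x_i)^k$. If $p\nmid S(p)$, it gives
$$S(pn)\equiv\lambda S(n)\pmod{pn},\tag{1.3}$$
where $\lambda$ is a unit root of a zeta function. Higher moduli for hypergeometric sums at special points are discussed in [RR] and [BD]. We reach higher moduli at every $m$ by using a whole Frobenius polynomial in place of $\lambda$, as in congruences of Atkin and Swinnerton-Dyer type (see [Sc]).

Call a prime $p$ *good* if $p>r+2$ and $p\nmid bcdm$. For such $p$ put $\varepsilon=(\frac dp)$, and let $\alpha,\beta$ be the roots of $t^2-2bt+d$. Set
$$h=\lceil r/2\rceil,\qquad \mu=\#\{0\le i\le r:\ \alpha^i\beta^{r-i}=m\text{ in }\mathbb F_{p^2}\},$$
$$g=\begin{cases}(r+1)^2/4&\text{if } r\text{ is odd},\\ r(r+2)/4-\mu&\text{if } r\text{ is even}.\end{cases}$$
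Let $u_n(A,B)$ be the Lucas sequence given by $u_0=0$, $u_1=1$, $u_{n+1}=Au_n-Bu_{n-1}$. For $q=p^a$, let $\chi$ be the quadratic character of $\mathbb F_q$ and let $\rho$ run over the characters of $\mathbb F_q^*$. Define
$$J(\rho)=-\sum_{t\in\mathbb F_q^*}\rho(t)\chi(t^2-2bt+d),$$
$$A_q=\frac1{1-q}\bigg(\sum_{\rho\ne1}\bar\rho(m)\,u_{r+1}\big(J(\rho),\,q\chi(d)\rho(d)\big)+\sum_{i=0}^r\chi(d)^iq^{\min(i,r-i)}\bigg).\tag{1.4}$$
Note that $J(1)=1+\chi(d)$. Finally, let $U$ act on sequences by $(US)(n)=S(pn)$.

**Theorem 1.1.** *Let $p$ be a good prime.*

(i) *There is a monic $L(X)=\prod_{i=1}^g(X-\lambda_i)\in\mathbb Z[X]$ with $\sum_i\lambda_i^a=A_{p^a}$ for all $a\ge1$. We have $|\lambda_i|\le p^{(r-1)/2}$ and $S(p)\equiv A_p\pmod p$.*

(ii) *For $N\ge h$ put $L_N(X)=L(X)\prod_{h\le j<N}(X^2-p^{2j})$, so that $L_h=L$. Then for all $n\ge1$,*
$$L_N(U)S(n)\equiv0\pmod{p^{g-1}(pn)^N}.\tag{1.5}$$
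*If $r$ is even, the factor $X^2-p^{2h}$ may be replaced by $X-(\varepsilon p)^h$.*

For $r\le2$ this extends (1.2) as follows.

**Corollary 1.2.** *Let $p>3$ be a prime not dividing $bcdm$. Put*
$$\lambda=\begin{cases}\left(\frac{(m-b)^2-4c}p\right)&\text{if } r=1,\\[2pt] \left(\frac{cd}p\right)&\text{if } r=2,\ m\equiv d\pmod p,\\[2pt] \left(\frac{-1}p\right)&\text{if } r=2,\ (m-d)^2\equiv16cm\pmod p.\end{cases}$$
*In these cases $L=X-\lambda$, and so $S(pn)\equiv\lambda S(n)\pmod{pn}$. For $r=2$ and every other $m$,*
$$S(p^2n)-a_pS(pn)+pS(n)\equiv0\pmod{p^2n},$$
*where $a_p=p+1-\#E(\mathbb F_p)$ and $E$ is the smooth projective curve of genus one given by*
$$y^2=R(t):=(t^2-2bt+d)(dt^2-2bmt+m^2).$$

*Proof.* Orthogonality gives $A_q=\chi(m^2-2bm+d)$ for $r=1$. For $r=2$ it gives $A_q=-\chi(d)-\sum_{t\in\mathbb F_q}\chi(R(t))$, with an extra term $q\chi(d)$ if $m\equiv d$.

If $m\equiv d$, then $R\equiv d(t^2-2bt+d)^2$ and $A_q=\chi(cd)$. Next, $(m-d)^2-16cm=(m-\alpha^2)(m-\beta^2)$. If $m=\beta^2$ in $\mathbb F_{p^2}$, then $\beta=(m+d)/(2b)\in\mathbb F_p$ and $R=d(t-\beta)^2(t-\alpha)(t-\beta^2/\alpha)$, so $A_q=\chi(-1)$. In the remaining cases $R$ has distinct roots and $A_q=q+1-\#E(\mathbb F_q)$. ∎

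*Example* 1.3. For $S(n)=\sum_{k<n}T_k(1,1)^2$ and every prime $p>3$,
$$S(p^2n)-\left(\left(\frac{-1}p\right)+p\left(\frac p3\right)\right)S(pn)+p\left(\frac3p\right)S(n)\equiv0\pmod{(pn)^2}.$$
For $\sum_{k<n}D_k^2$ the corresponding operator is $(U-(\frac2p))(U-p)$. For cubes, $L$ has degree $4$ and $L(U)S(n)\equiv0\pmod{p^5n^2}$ at every good prime.

The next theorem shows that the power of $n$ in (1.5) is optimal apart from finitely many $m$, and that exceptions do occur.

**Theorem 1.4.** (i) *Fix $r,b,c$, an integer $N\ge h$, and a prime $p>r+2$ not dividing $bcd$. For all but finitely many integers $m$ prime to $p$, the quotient $L_N(U)S(p^{2a})/p^{2aN}$ has a nonzero $p$-adic limit as $a\to\infty$.*

(ii) *Let $r$ be even and $p$ good. Suppose that $m=(-d)^h$ and $w(k)=1$, or that $m=-(-d)^h$ and $w(k)=2k+1$. Then $S_w(n)=\sum_{k<n}w(k)T_k^r/m^k$ satisfies*
$$L(U)S_w(n)\equiv0\pmod{n^{h+1}}.$$

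Part (ii) is an analogue, for all even exponents, of Sun's congruence modulo $n^2$. Our last theorem says that the list of Legendre symbols in Corollary 1.2 is complete.

**Theorem 1.5.** *Let $p$ be good. There is a root of unity $\zeta\in\mathbb Z_p$ with $S(pn)\equiv\zeta S(n)\pmod{pn}$ for all $n\ge1$ if and only if $(r,\mu)=(1,0)$ or $(r,\mu)=(2,1)$.*

*Remark* 1.6. When $p\nmid S(p)$, the congruences displayed in Corollary 1.2 can also be deduced from (1.3) by identifying $\lambda$. Theorem 1.1 goes beyond (1.3) in the power of $n$, and it needs no hypothesis on $S(p)$. It relates sums of different lengths, so it does not contain the evaluations of $S(p)$ in [CW]. We do not treat the Motzkin sums in [Su, Theorem 1.2].

The method is Dwork's, applied to the recurrence (1.1). Lemma 2.2 is an instance of his Boyarsky principle [D2], and Lemma 2.3 is a trace formula of his type. The factorial normalization in Lemma 2.1 is like that of [BV]. Lemma 2.4 is a $p$-adic form of polynomial reduction (cf. [HMZ]).

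Section 2 proves Theorem 1.1, and Section 3 proves Theorems 1.4 and 1.5. Two open problems are stated in Section 4.

## 2. Proof of Theorem 1.1

We allow $b,c,m\in\mathbb Z_p$, with $p$ good; in particular $p\ge5$. Put $\delta=(p-2)/(p-1)$ and
$$\mathcal A=\Big\{\sum a_ls^l\in\mathbb Z_p[[s]]:a_l\to0\Big\},\qquad \mathcal R=\Big\{\sum a_ls^l\in\mathcal A:\nu_p(a_l)\ge\delta l\Big\}.$$
The ring $\mathcal R$ is compact, and its elements vanishing at $0$ lie in $ps\mathcal A$. It contains $f(ps+j)$ for $f\in\mathcal A$ and $j\in\mathbb Z$. Since $\nu_p(p^l/l!)\ge\delta l$, it also contains $(1+pt)^s$ for $t\in\mathbb Z_p$.

Let $\theta=X\,d/dX$. To a linear form $\ell(s;x,y)=A(s)x+B(s)y$ over $\mathcal A$ we attach
$$\hat\ell=\sum_{k\ge0}\ell(k;T_k,T_{k-1})X^k=A(\theta)Q^{-1/2}+B(\theta)(XQ^{-1/2}).$$

**Lemma 2.1.** *Let $f\in\mathbb Z_p[X]$ have degree at most $2l+1$. Then $(\frac12)_l\,fQ^{-l-1/2}=\hat\ell$, where $A,B\in\mathbb Z_p[s]$ have degree at most $l$, and*
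$$A(0)=(\tfrac12)_l\,f(0),\qquad B(0)=(\tfrac12)_l\,d^{-l}[X^{2l+1}]f.$$
*Here $(\frac12)_l$ is the rising factorial.*

*Proof.* The case $l=0$ is clear. As $p\nmid2cd$, the element $\theta Q$ is a unit of $\mathbb Z_p[X]/(Q)$. So any $f$ of degree at most $2l+3$ equals $-f_0\theta Q+f_1Q$ with $\deg f_0\le1$ and $\deg f_1\le2l+1$. The identity
$$(l+\tfrac12)fQ^{-l-3/2}=\theta(f_0Q^{-l-1/2})+\big((l+\tfrac12)f_1-\theta f_0\big)Q^{-l-1/2}$$
gives the induction step.

All these algebraic functions are regular at $X=0$ and $X=\infty$, so their images under $\theta$ vanish there. Evaluation at these two points gives $A(0)$ and $B(0)$. ∎

**Lemma 2.2.** (i) *For $q=p^a$ and $-1\le j<q$ there is $x_{q,j}\in\mathcal Rx+\mathcal Ry$ with*
$$T_{qk+j}=x_{q,j}(k;T_k,T_{k-1})\qquad(k\ge0).$$
*Modulo $s$ we have $x_{q,j}\equiv T_jx$ for $j\ge0$, and $x_{q,-1}\equiv\chi(d)y$.*

(ii) *If $(b',c')\equiv(b,c)\pmod p$, then $T_k(b',c')=\ell(k;T_k,T_{k-1})$ for some $\ell\in\mathcal Rx+\mathcal Ry$ with $\ell\equiv x\pmod s$.*

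(iii) *The map $\ell\mapsto\hat\ell$ is injective.*

*Proof.* (i) Write $Q^q=Q(X^q)+pf$, where $\deg f\le2q$ and $f(0)=0$. Then
$$Q^{-1/2}=\sum_{l\ge0}\frac{(-p)^l}{l!}\,(\tfrac12)_l\,Q^{(q-1)/2}f^l\,Q(X^q)^{-l-1/2}.\tag{2.1}$$
Apply the operator $\Lambda_j:\sum a_kX^k\mapsto\sum a_{qk+j}X^k$. For $j\ge0$, the polynomial $\Lambda_j(Q^{(q-1)/2}f^l)$ has degree at most $2l$. For $j=-1$ it has degree at most $2l+1$ and no constant term, and its coefficient of $X^{2l+1}$ is $d^{(q-1)/2}((d^q-d)/p)^l$. The assertions now follow from Lemma 2.1, because
$$d^{(q-1)/2}\sum_l\binom{-1/2}l(d^{q-1}-1)^l=\chi(d).$$

(ii) Expand $(Q+pf)^{-1/2}$ in the same way, now with $\deg f\le2$ and $f(0)=0$.

(iii) Part (i) gives
$$T_{pn}\equiv T_n,\qquad T_{pn-1}\equiv\varepsilon T_{n-1}\pmod{pn}.\tag{2.2}$$
Suppose that $A(k)T_k+B(k)T_{k-1}=0$ for all $k\ge1$, with $(A,B)\ne(0,0)$. After dividing by powers of $s$ and $p$, we may assume that $(A(0),B(0))$ is a primitive vector of $\mathbb Z_p^2$. Taking $k=p^{2a}n$ with $a$ large gives $A(0)T_n+B(0)T_{n-1}\equiv0\pmod p$. For $n=1,2$ this contradicts $T_2T_0-T_1^2=2c$. ∎

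From now on, a *form* is homogeneous of degree $r$ in $x,y$ unless it is called linear. For a form $F(s;x,y)$ put
$$F[k]=m^{-k}F(k;T_k,T_{k-1}),\qquad \sigma F=m^{-1}F\Big(s+1;\frac{(2s+1)bx-dsy}{s+1},x\Big),$$
and let $\Delta=\sigma-1$ and $S_F(n)=\sum_{k<n}F[k]$. By (1.1), $(\sigma F)[k]=F[k+1]$.

Let $\mathcal N$ be the module of forms over $\mathcal A$, and define
$$\mathcal M=\bigoplus_{i=0}^r\mathcal A\,s^ix^{r-i}y^i,\qquad \mathcal M'=\bigoplus_{i=0}^r\mathcal A\,s^{\max(i,r-i)}x^{r-i}y^i.$$
Thus $\mathcal M$ consists of the forms in $x$ and $sy$, and $\mathcal M'$ of those which are also forms in $sx$ and $y$. It follows that $\Delta\mathcal M'\subset\mathcal M$ and
$$S_{\Delta F}(n)=F[n]\qquad(F\in\mathcal M').\tag{2.3}$$
The inclusion $\mathcal M'\subset s^h\mathcal N$ is the source of the exponent $h$. We write $\mathcal M_{\mathcal R}=\mathcal M\cap\mathcal R[x,y]$.

**Normalization.** Replace $\alpha,\beta,m$ by their Teichmüller representatives. The new $b=(\alpha+\beta)/2$, $c=(\alpha-\beta)^2/16$ and $d=\alpha\beta$ lie in $\mathbb Z_p$ and are congruent to the old ones. Hence $A_q$ and $\mu$ do not change. By Lemma 2.2(ii), and since $(1+pt)^s\in\mathcal R$, the original $S$ equals $S_G$ for some $G\in\mathcal M_{\mathcal R}$. We keep this normalization for the rest of the section and prove (1.5) for every $S_G$ with $G\in\mathcal M_{\mathcal R}$. Now $m^p=m$ and $d^p=d$.

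For $0\le j<q$ put
$$\psi_{q,j}F=m^{-j}F(qs+j;x_{q,j},x_{q,j-1}),$$
so that $(\psi_{q,j}F)[k]=F[qk+j]$. We have
$$\psi_{q,j}\sigma=\psi_{q,j+1}\ \ (j<q-1),\qquad \psi_{q,q-1}\sigma=\sigma\psi_{q,0},\qquad \psi_{p,i}\psi_{q,j}=\psi_{pq,qi+j}.\tag{2.4}$$
Indeed, the scalar factors agree, and the substitutions agree on $s$. They agree on $x$ and $y$ by Lemma 2.2(iii), after denominators are cleared.

Let $\psi=\sum_{j<p}\psi_{p,j}$, and write $U=\psi_{p,0}$, which is consistent with the action of $U$ on sequences. Then
$$\psi\Delta=\Delta U,\qquad S_G(pn)=S_{\psi G}(n).\tag{2.5}$$
By Lemma 2.2(i), $\psi_{q,j}\mathcal M\subset\mathcal M_{\mathcal R}$ and $U\mathcal M'\subset p^h\mathcal M'$. After tensoring with $\mathbb Q_p$, these operators are therefore completely continuous. Their traces are the sums of the diagonal entries in any orthonormal basis, and $\operatorname{Tr}(uv)=\operatorname{Tr}(vu)$ if $u$ is completely continuous and $v$ is continuous [Se].

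**Lemma 2.3.** *For $q=p^a$ we have $\operatorname{Tr}(\psi^a|\mathcal M)-\operatorname{Tr}(U^a|\mathcal M')=A_q$.*

*Proof.* The diagonal entry of $U^a$ at $s^lx^{r-i}y^i$ is $q^l\chi(d)^i$. So
$$(1-q)\operatorname{Tr}(U^a|\mathcal M')=\sum_{i=0}^r\chi(d)^iq^{\max(i,r-i)}.\tag{2.6}$$

The substitution in $\psi_{q,j}$ acts on $\mathcal L=\mathcal Ax+\mathcal Asy$. Let $\tau_j$ be its trace there, and let $B_j(s)$ be its $2\times2$ matrix on $x,sy$. Put $s_j=j/(1-q)$. The substitution multiplies $s-s_j$ by $q$, so it is block triangular in a basis formed with powers of $s-s_j$. As $\mathcal M=\operatorname{Sym}^r\mathcal L$, we get $(1-q)\tau_j=\operatorname{tr}B_j(s_j)$ and
$$(1-q)\operatorname{Tr}(\psi_{q,j}|\mathcal M)=m^{-j}u_{r+1}\big((1-q)\tau_j,\det B_j(s_j)\big).\tag{2.7}$$

*The determinant.* The substitution in $\sigma$ has determinant $d$ on $x,sy$. Hence (2.4) gives $\det B_j=d^j\det B_0$ and $\det B_0(s+1)=\det B_0(s)$. So $\det B_0$ is constant. The matrix $B_0(0)$ is triangular with diagonal $1,q\chi(d)$. Therefore $\det B_j=q\chi(d)d^j$.

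*The trace.* Put
$$\ell_{2l}=s^lx,\quad \ell_{2l-1}=s^ly,\qquad \varphi_{2l}=Q^{-l-1/2},\quad\varphi_{2l-1}=XQ^{-l-1/2},$$
using nonnegative indices only. The $\varphi_i$ are linearly independent modulo $p$. The first $2l+1$ of them form a basis of
$$V_l=\{fQ^{-l-1/2}:f\in\mathbb Z_p[X],\ \deg f\le2l\},$$
which contains $\hat\ell_0,\dots,\hat\ell_{2l}$. Under $\ell\mapsto\hat\ell$ our substitution becomes $\Lambda_j$.

Write $\varphi_i=\sum_{n\le i+1}C_{ni}\hat\ell_n$ and $\Lambda_j\hat\ell_n=\sum_iC'_{in}\varphi_i$. Lemmas 2.1 and 2.2 give
$$\nu_p(C_{ni})\ge-\frac{2\lceil i/2\rceil}{p-1},\qquad \nu_p(C'_{in})\ge\delta\lceil i/2\rceil.$$
Since $\delta>2/(p-1)$, the series $\sum_{i,n}C_{ni}C'_{in}$ may be summed in either order. Thus $\tau_j$ is also the sum of the diagonal entries of $\Lambda_j$ in the basis $(\varphi_i)$.

Take $2l+1=p^M$ and $P=Q^{(q-1)p^M/2}$. Then
$$Q^{-p^M/2}\equiv P\cdot Q(X^q)^{-p^M/2}\pmod{p^M}.$$
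So $\Lambda_j$ preserves $V_l$ modulo $p^M$, and acts on numerators by $f\mapsto\Lambda_j(Pf)$. Consequently
$$\tau_j=\lim_{M\to\infty}\sum_{i=0}^{p^M-1}[X^{(q-1)i+j}]P.$$
The sum of *all* coefficients of $P$ with exponent $\equiv j\pmod{q-1}$ is
$$\frac1{q-1}\sum_{\zeta^{q-1}=1}\zeta^{-j}P(\zeta)\longrightarrow\frac{J(\omega^j)}{1-q},$$
where $\omega$ is the Teichmüller character. Our sum omits only the leading coefficient $\chi(d)$ when $j=0$, and the constant term $1$ when $j=q-1$. Hence
$$(1-q)\tau_j=\begin{cases}J(\omega^j)&\text{if }0<j<q-1,\\ 1+q\chi(d)&\text{if }j=0,\\ q+\chi(d)&\text{if }j=q-1.\end{cases}$$
For $j=0$ and $j=q-1$, the right side of (2.7) is $\sum_i\chi(d)^iq^i$ and $\sum_i\chi(d)^iq^{r-i}$ respectively. Summing (2.7) over $j$ and subtracting (2.6) gives (1.4). ∎

Put $e=\lfloor(r+1)^2/4\rfloor-\mu$. Let $h'=h-1$ if $r$ is odd and $\mu>0$, and let $h'=h$ otherwise.

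**Lemma 2.4.** *There are a free $\mathbb Z_p$-module $H\subset\mathcal M$ of rank $e$ and continuous linear maps $\pi:\mathcal M_{\mathcal R}\to H$ and $I:\mathcal M_{\mathcal R}\to p^{h'}\mathcal M'$ such that*
$$G=\pi G+\Delta IG.$$
*For $F\in\mathcal M'\cap\mathcal M_{\mathcal R}$ we have $\pi\Delta F=0$ and $I\Delta F=F$. Unless $r=\mu=1$, the form $x^r$ belongs to a basis of $H$, and $\pi G\in\mathbb Z_px^r+pH$.*

*Proof.* Degrees here refer to $s$. Let $\mathcal M_l$ and $\mathcal M'_l$ denote the submodules of polynomials of degree at most $l$.

*Leading terms.* Let $W$ be the module of forms over $\mathbb Z_p$, and put $\sigma_0v=m^{-1}v(2bx-dy,x)$. The substitution in $\sigma$ sends $\xi=x-\beta y$ and $\eta=x-\alpha y$ to
$$\alpha\xi-\frac{\alpha\xi+\beta\eta}{2(s+1)}\qquad\text{and}\qquad\beta\eta-\frac{\alpha\xi+\beta\eta}{2(s+1)}.$$
Since $\alpha-\beta$ is a unit, the $\xi^i\eta^{r-i}$ form an eigenbasis for $\sigma_0$ over $\mathbb Z_p[\alpha]$. The eigenvalues $\alpha^i\beta^{r-i}/m$ are roots of unity of order prime to $p$, and consecutive ones differ. So $W=K\oplus K'$, where $K$ has rank $\mu$, $\sigma_0=1$ on $K$, and $\sigma_0-1$ is invertible on $K'$. Expanding in $1/s$, we find for $v\in K$ and $v'\in W$ that
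$$\Delta(s^lv+s^{l-1}v')=s^{l-1}\big((l-r/2)v+v''+(\sigma_0-1)v'\big)+O(s^{l-2}),\tag{2.8}$$
where $v''\in K'$ depends only on $v$. For $l\ge r$ we have $s^lW\subset\mathcal M'$, and therefore
$$(2l+2-r)\mathcal M_l\subset\Delta\mathcal M'_{l+1}+\mathcal M_{l-1}.\tag{2.9}$$

Let $F\in\mathcal M'$ be a polynomial with leading term $s^lv$. If $v\notin K$, then $\deg\Delta F=l$. If $v\in K$, then $l>r/2$: otherwise $v$ would be a multiple of $(xy)^{r/2}$, which is not an eigenvector of $\sigma_0$ because $p\nmid b$. In that case (2.8) gives $\deg\Delta F=l-1$. The same statements hold modulo $p$ for $l\le r$, since $r<p$.

*The module $H$.* Let $\mathcal M'_*=\mathcal M'_{r-1}\oplus s^rK$. We have just seen that $\Delta:\mathcal M'_*\to\mathcal M_{r-1}$ is injective modulo $p$, and that its nonzero values modulo $p$ have degree at least $h'$. So we can write
$$\mathcal M_{r-1}=H\oplus\Delta\mathcal M'_*\qquad\text{with }H\supset\mathcal M_{h'-1}.$$
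The rank of $H$ is $\sum_{0\le i<r/2}(r-2i)-\mu=e$. Unless $r=\mu=1$ we have $h'\ge1$, so $x^r$ is a primitive vector of $H$.

By (2.9), every polynomial $G\in\mathcal M$ has an expression $\pi G+\Delta IG$ with $\pi G\in H\otimes\mathbb Q_p$ and $IG$ a polynomial in $\mathcal M'\otimes\mathbb Q_p$. It is unique, because $\Delta$ is injective on such polynomials and $\deg\Delta F<r$ forces $F\in\mathcal M'_*\otimes\mathbb Q_p$.

*Estimates.* By (2.9), the denominators of $\pi$ and $I$ on $\mathcal M_l$ divide
$$\gamma_l=\prod_{r\le i\le l}(2i+2-r),$$
which divides $(2l+1)!$. For $G\in\mathcal M_{\mathcal R}$, the images of the term of degree $l$ therefore have valuation at least
$$\delta l-\nu_p(\gamma_l)\ge\frac{p-4}{p-1}\,l.$$
This is positive for $l\ge1$ and tends to infinity. So $\pi$ and $I$ extend continuously to $\mathcal M_{\mathcal R}$, and the assertions follow, except for the divisibility of $IG$.

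Terms of degree $l<h'$ are killed by $I$. If $l\ge h'$ and $p\nmid\gamma_l$, the valuation is at least $\delta h'>h'-1$. If $p\mid\gamma_l$, then $2l\ge p+r-2$, and the valuation is at least
$$\frac{(p+r-2)(p-4)}{2(p-1)}>\frac{r-1}2\ge h'-1,$$
since $r-1\le p-4$. Hence $IG\in p^{h'}\mathcal M'$. ∎

*Proof of Theorem* 1.1(i). Let $L_0$ be the characteristic polynomial of $\pi\psi$ on $H$, and put $L=X^{g-e}L_0$. By (2.5) and Lemma 2.4, $\pi\psi^a=(\pi\psi)^a$ on $H$ and $I\psi^a\Delta=U^a$ on $\mathcal M'$. Taking traces in $\psi^a=\pi\psi^a+\Delta I\psi^a$ and using Lemma 2.3, we get
$$\operatorname{Tr}\big((\pi\psi)^a|H\big)=A_{p^a}.$$

By orthogonality, the sum over $\rho$ in (1.4) lies in $(q-1)\mathbb Z$ once the term $\rho=1$ is included. That term is congruent to $\sum_i\chi(d)^i$ modulo $q-1$, and so is the second sum in (1.4). Hence $A_q\in\mathbb Z$. As all the power sums of the roots are integers, $L\in\mathbb Z[X]$.

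Modulo $p$, the only diagonal entry contributing to Lemma 2.3 is that of $\psi$ at $x^r$. This gives $A_p\equiv S(p)\pmod p$.

For the bound on the roots we use Katz's convolution category on $\mathbb G_m/\mathbb F_p$ [K, Chapters 2–6]. Let $\mathcal K$ be the Kummer sheaf with trace function $\chi(t^2-2bt+d)$. The object $\mathcal K[1]$ is geometrically irreducible, pure of weight $1$, and of Tannakian dimension $2$. At $\rho\ne1$ its Frobenius has trace $J(\rho)$. The determinant is the quadratic coefficient of the associated $L$-function, namely
$$\sum_{u,v\in\mathbb F_q}\rho(d+v)\chi(du^2+2buv+v^2)=q\chi(d)\rho(d).$$

By [K, Chapter 8], a geometrically irreducible object which is isomorphic to none of its nontrivial multiplicative translates is Lie-irreducible. This applies here, since $\alpha\not\equiv-\beta$. So the geometric group contains $SL_2$, and $\operatorname{Sym}^r(\mathcal K[1])$ is geometrically irreducible of dimension $r+1>1$. It is therefore not punctual, and equals $\mathcal G[1]$ for a sheaf $\mathcal G$ of weights at most $r-1$.

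Its Mellin transform at $\rho\ne1$ is the Lucas term in (1.4). At $\rho=1$ the transform is $O(q^{r/2})$ by [De]. Mellin inversion gives
$$A_q=\operatorname{tr}(\mathrm{Frob}_q|\mathcal G_m)+O(q^{r/2-1})=O(q^{(r-1)/2}),$$
and hence $|\lambda_i|\le p^{(r-1)/2}$. ∎

*Proof of Theorem* 1.1(ii). We first show that for $G\in\mathcal M_{\mathcal R}$ there is an exact identity
$$L(U)S_G(n)=F_G[n],\qquad F_G\in p^{g-1+h}\mathcal M',\tag{2.10}$$
where $F_G$ depends linearly and continuously on $G$. If $r=\mu=1$, then $H=0$ and $L=X$, and we take $F_G=UIG$.

Otherwise choose a basis $G_1=x^r,G_2,\dots,G_e$ of $H$. Write $\pi\psi G_i=\sum_j\Phi_{ij}G_j$ and $\pi G=\sum_ia_iG_i$. By (2.3) and (2.5),
$$S_{G_i}(pn)-\sum_j\Phi_{ij}S_{G_j}(n)=(I\psi G_i)[n],\qquad S_G(n)=\sum_ia_iS_{G_i}(n)+(IG)[n].$$
Hence $L_0(U)S_G(n)=F[n]$, where
$$F=L_0(U)IG+\sum_{i,j}a_i\operatorname{adj}(U-\Phi)_{ij}\,I\psi G_j.$$
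For $i\ge2$ we have $p\mid a_i$, and the entries of the $i$th column of $U-\Phi$ map $\mathcal M'$ into $p\mathcal M'$. So $F\in p^{e-1+h'}\mathcal M'$.

Take $F_G=U^{g-e}F$. If $h'=h$, then $g=e$. If $h'=h-1$, then $g-e=\mu\ge1$ and $h\ge2$, so $U^\mu$ supplies $\mu h\ge\mu+1$ further factors $p$. This proves (2.10), and with it the case $N=h$.

For $F\in\mathcal N$ we have $U(s^jF)=p^js^jUF$ and $UF\equiv F(0;x,\varepsilon y)\pmod s$. Thus
$$(U^2-p^{2j})\,s^j\mathcal N\subset p^{2j}s^{j+1}\mathcal N,\tag{2.11}$$
and (1.5) follows by induction on $N$. For even $r$ we have $\mathcal M'\subset\mathbb Z_p(sxy)^h+s^{h+1}\mathcal N$. So $U-(\varepsilon p)^h$ already maps $\mathcal M'$ into $p^hs^{h+1}\mathcal N$. ∎

## 3. Proofs of Theorems 1.4 and 1.5

In the next lemma, $b$ and $c$ are the original integers and $m\in\mathbb Z_p^*$.

**Lemma 3.1.** *For $N\ge h$ there are $w\in\mathbb Q_p[s]$ and a form $F$ over $\mathbb Q_p[s]$ such that $\Delta F=wx^r$ and $F\equiv s^Nx^hy^{r-h}\pmod{s^{N+1}}$.*

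*Proof.* For $j\in\mathbb Z$ we have $\sigma^j(x^r)=m^{-j}x_j^r$, where $x_0=x$, $x_{-1}=y$ and
$$(s+j+1)x_{j+1}=(2s+2j+1)bx_j-d(s+j)x_{j-1}.$$
For $j\ge0$, the coefficients of $x_j$ with respect to $x$ and $sy$ are regular at $s=0$. Their values there are $T_j$ and a rational number $T'_j$, and
$$T_{j-1}T'_j-T_jT'_{j-1}=-d^j/j.$$
If $j>3$ is a prime not dividing $bcd$, then $T_j$ and $T_{j-1}$ are prime to $j$ by (2.2), and $T'_{j-1}$ is $j$-integral. So $j$ divides the denominator of $T'_j/T_j$, and these ratios take infinitely many values.

By Vandermonde's determinant, the $x_j^r$ with $j\ge0$ thus span all forms in $x,sy$ over the local ring of $\mathbb Q_p[s]$ at $0$. The sequence $d^jx_{-1-j}$ satisfies the same recurrence with $-s$ in place of $s$. So the $x_j^r$ with $j<0$ span all forms in $sx,y$.

The form $F_0=s^Nx^hy^{r-h}$ lies in both spans. Hence there are polynomials $f$ and $f_j$ $(|j|\le j_0)$ with $f(0)=1$ and
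$$fF_0=\sum_{j<0}f_j\,\sigma^j(x^r)=-\sum_{j\ge0}f_j\,\sigma^j(x^r).$$
After multiplying by a common polynomial, we may assume that each $f_j$ vanishes to order greater than $N+r$ at $\pm1,\dots,\pm j_0$. Put $G_j=f_j(s-j)x^r$, so that $\sum_j\sigma^jG_j=0$, and let
$$F=\sum_{j\le i<0}\sigma^iG_j-\sum_{0\le i<j}\sigma^iG_j.$$
Then $\Delta F=\sum_jG_j$, which has the required shape. The terms of $F$ with $i=j$ add up to $fF_0$. Every other term is $f_j(s+i-j)\sigma^i(x^r)$, and the first factor vanishes to high order at $0$ and at the poles of the second. So it is a polynomial divisible by $s^{N+1}$. ∎

*Proof of Theorem* 1.4(i). Fix $m_0\in\mathbb Z_p$ with $m_0^{p-1}=1$. The integers congruent to $m_0$ have the form $m=m_0/(1+pt)$ with $t\in\mathbb Z_p$, and they all have the same $L$.

In the normalization of Section 2, formulas (2.2), (2.10) and (2.11) show that
$$\kappa(G)=\lim_{a\to\infty}p^{-2aN}L_N(U)S_G(p^{2a})$$
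exists and is a continuous linear functional on $\mathcal M_{\mathcal R}$. Let $G$ represent $T_k(b,c)^r/m_0^k$ for the original $b,c$. The limit in the theorem is
$$\kappa\big((1+pt)^sG\big)=\sum_{l\ge0}\kappa\Big(p^l\binom slG\Big)t^l.$$
The coefficients tend to $0$. By Strassmann's theorem, it suffices to show that they do not all vanish.

If they did, the corresponding limit would be $0$ for every sum with a polynomial weight. Take the weight $w$ of Lemma 3.1 with $m=m_0$. Then
$$\sum_{k<n}w(k)\frac{T_k^r}{m_0^k}=m_0^{-n}n^NT_n^hT_{n-1}^{r-h}+O(n^{N+1})$$
in the $p$-adic sense. By (2.2), the limit for this sum is a unit times $L_N(\varepsilon^{r-h}p^N)$. This is nonzero, because by Theorem 1.1(i) every root of $L_N$ has complex absolute value less than $p^N$. ∎

*Proof of Theorem* 1.4(ii). At infinity, $Q^{-1/2}=\sum_kT^*_kX^k$, where $T^*_{-1-k}=d^{-k-1/2}T_k$ and $T^*_k=0$ for $k\ge0$. Lemma 2.1 is an identity of algebraic functions. The binomial expansions used in Lemma 2.2, such as (2.1), hold at infinity up to sign, since the two sides have the same square. So Lemma 2.2(i) and (ii) hold for $T^*$ with the same linear forms, up to a sign independent of $j$ and $k$. As $r$ is even, this sign disappears.

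Define $F[k]^*$ with $T^*$ in place of $T$, and put $S_G^*(n)=-\sum_{k=-n}^{-1}G[k]^*$. Then $S^*_{\Delta F}(n)=F[-n]^*$ and $S^*_G(pn)=S^*_{\psi G}(n)$. The proof of (2.10) therefore gives
$$L(U)S^*_G(n)=F_G[-n]^*$$
with the same $F_G$.

Let $G\in\mathcal M_{\mathcal R}$ represent $p\,w(k)T_k^r/m^k$. The hypothesis on $m$ and $w$ gives $G[-1-k]^*=(-1)^hG[k]$. Hence
$$F_G[-n]^*=-(-1)^hF_G[n].$$
On the other hand, $F=(sxy)^h$ satisfies $F[-n]^*=(-1)^hF[n]$.

Write $F_G\equiv C(sxy)^h\pmod{s^{h+1}}$. The two relations give $2C(T_nT_{n-1})^h\equiv0\pmod n$. Taking $n=p^a$ with $a\to\infty$, we find $C=0$. Thus $F_G\in ps^{h+1}\mathcal N$, and division by $p$ completes the proof. ∎

**Lemma 3.2.** *If $r\ge3$ and $p$ is good, there is a smooth, projective, geometrically connected variety $\tilde Z$ over $\mathbb F_p$ with*
$$\#\tilde Z(\mathbb F_q)\equiv1-(-1)^rA_q\pmod q\qquad(q=p,p^2,\dots).$$

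*Proof.* Let $Y\subset(\mathbb P^1)^r$ be the closure of $t_1\cdots t_r=m$. Its boundary consists of the points having both a coordinate $0$ and a coordinate $\infty$. It is a hypersurface which is smooth in codimension one, and hence a normal toric variety.

Let $Z$ be the preimage of $Y$ under the double covers $t_i=x_i+b+c/x_i$, which are branched at $\alpha$ and $\beta$. Counting points over the torus by characters, and over the boundary by inclusion and exclusion, gives
$$\begin{aligned}\#Z(\mathbb F_q)={}&\frac1{q-1}\Big(\sum_{\rho\ne1}\bar\rho(m)(-J(\rho))^r+(q-2-\chi(d))^r\Big)\\&+(q+1)^r-(q-1)^r-(q-\chi(d))^r+(q-2-\chi(d))^r.\end{aligned}$$
By (1.4) this is congruent to $1-(-1)^rA_q$ modulo $q$. It remains to resolve $Z$ without changing the count modulo $q$.

Take a projective toric resolution $\tilde Y\to Y$ (see [F]). Consider a rational point in the orbit of a cone $C$. The fibre over it is a disjoint union of split tori of dimension $\dim C-\dim C'$, where $C'$ runs over the new cones whose relative interiors lie in that of $C$. Its number of points is congruent modulo $q$ to
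$$\sum_{C'}(-1)^{\dim C-\dim C'}=1,$$
by additivity of the Euler characteristic. So $Z'=Z\times_Y\tilde Y$ has the same count as $Z$ modulo $q$.

At a geometric point of $\tilde Y$, consider those $t_i$ which take a value in $\{\alpha,\beta\}$. If there are fewer than $r$ of them, they are units at the point and, up to constants, part of a basis of the character lattice. So their differentials are independent, and $Z'$ is smooth above the point.

If all $r$ coordinates take such values, the point lies in the torus and $Z'$ has an ordinary double point above it. Blow up these double points to obtain $\tilde Z$. Each rational one is replaced by a smooth quadric of dimension $r-2\ge1$, whose number of points is $1$ modulo $q$.

Finally, $Z$ is an ample divisor and all the fibres above are geometrically connected. Hence $\tilde Z$ is geometrically connected. ∎

*Proof of Theorem* 1.5. Corollary 1.2 gives the congruence in the two stated cases.

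Conversely, suppose that it holds. Then every $S(p^a)$ is a unit, and $L(U)S(p^a)\equiv L(\zeta)S(p^a)\pmod{p^a}$. So $L(\zeta)=0$ by (1.5). If $(r,\mu)=(1,1)$, then $L=X$. If $(r,\mu)=(2,0)$, the roots of $L$ have absolute value $\sqrt p$ by Hasse's theorem. Since $\mu\le1$ for $r\le2$, it remains to exclude $r\ge3$.

By [De], $\#\tilde Z(\mathbb F_{p^a})=1+\sum\pm\gamma^a$, where the $\gamma$ are algebraic integers with $|\gamma|>1$. Lemma 3.2 shows that
$$\sum\pm\gamma^a+(-1)^r\sum_i\lambda_i^a\longrightarrow0$$
$p$-adically. By Vandermonde's determinant, each base which is a $p$-adic unit must have total coefficient zero. All the $\lambda_i$ occur with the same sign, so $\zeta$ is one of the $\gamma$. This contradicts $|\gamma|>1$. ∎

## 4. Problems for further research

Theorem 1.4(i) does not identify its exceptional set, which may depend on $p$.

**Problem 4.1.** Determine all $(r,b,c,m)$ for which $L(U)S(n)\equiv0\pmod{n^{h+1}}$ at every large prime. Theorem 1.4(ii) supplies one family for each even $r$.

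The congruences (1.2) also hold at some primes which are not good, and our argument does not reach these.

**Problem 4.2.** Find the correct form of (1.5) for $p\le r+2$ and for primes dividing $bcd$.
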